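\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\Ccau}{C_{\mathsf{cau}}}
\newcommand{\Pavg}{\mathbb{P}_{\mathrm{Avg}}}
\newcommand{\Pmax}{\mathbb{P}_{\mathrm{Max}}}
\newcommand{\PE}{\Pr\nolimits_{\mathcal{E}}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof of the Capacity Formula for\\ Quadratically Constrained Channels with Causal Adversaries}
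\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alice sends Bob a real vector of power at most $P$. A jammer, James, adds noise of power at most $N$, choosing each noise symbol after seeing only the present and past transmitted symbols. Li, Dey, Jaggi, Langberg and Sarwate identified the capacity $\Ccau$ of this channel as the limit superior of the values $C_1,C_2,\ldots$ of a sequence of optimizations.

We give a short, self-contained proof of the stronger statement that $C_K-\frac{1}{2K}\le\Ccau\le C_K$ for \emph{every} $K$. Since $K$ stays fixed as the block-length grows, nothing needs to be known about the optimizers, and all slack comes from compactness. The decoder has a single rule: among the codewords that James could have turned into the received word, choose the one whose running score first passes a threshold.
\end{abstract}

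\section{Introduction}
Alice has a message for Bob, and shares no randomness with him. She maps it, possibly at random, to a codeword $\bx=(x_1,\ldots,x_n)$ and sends one symbol at a time. James knows the code. Having seen $x_1,\ldots,x_t$, he commits to a noise symbol $s_t$. At the end Bob must recover the message from $\bx+\bs$. The two vectors obey the \emph{quadratic constraints}
\begin{equation}\label{eq:power}
\|\bx\|^2\le nP,\qquad \|\bs\|^2\le nN .
\end{equation}
\emph{At what rates can Alice and Bob defeat every such jammer?} The main theorem of Li \emph{et al.}~\cite{LDJLS} answers that the capacity is
\begin{equation}\label{eq:main}
\Ccau=\limsup_{K\to\infty}C_K\qquad\text{for all }P,N>0,
\end{equation}
where $C_K$ is the value of the optimization~\eqref{eq:P1} below. This paper gives a simpler proof of~\eqref{eq:main}.

\subsection{Related Work}
\subsubsection{Classes of Adversaries}
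\paragraph{Oblivious}
If James sees nothing of $\bx$, the capacity is $\frac12\log(1+P/N)$ for $P>N$ and zero otherwise~\cite{CN}.

\paragraph{Omniscient}
If he sees all of $\bx$ in advance, the problem becomes one of sphere packing; see Blachman~\cite{Blachman}.

\paragraph{Causal}
For bit flips, Dey \emph{et al.}~\cite{DJLS} introduced the babble-and-push attack. Chen, Jaggi and Langberg~\cite{CJL} matched it with a code that uses fresh private randomness in each chunk, list-decodes a prefix, and prunes the list with the suffix. Li \emph{et al.}~\cite{LDJLS} carried both ideas over to the constraints~\eqref{eq:power}, and theirs is the only proof of~\eqref{eq:main} that we know. Zhang \emph{et al.}~\cite{ZJLS} later treated a general class of finite-alphabet channels, which excludes the present one. The monograph~\cite{Survey} surveys the area.

\subsubsection{Borrowed Techniques}
We keep the scaled babble-and-push attack of~\cite{LDJLS}, with its Plotkin-type estimate of the cost of pushing. We also keep the chunked encoder and the prefix--suffix principle of~\cite{CJL}. Restricting to codewords with a common chunk profile and then applying a strong converse follows~\cite{ZJLS}, and the likelihood-ratio proof of the strong converse is classical~\cite{Wolfowitz}.

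Selecting the first codeword to pass a threshold is standard in rateless and variable-length coding~\cite{SG,PPV}. A threshold on cumulative mutual information also appears inside the iterative decoder of~\cite{ZJLS}. Our pairwise condition on the code resembles that of an identification code~\cite{AD}; such codes are used for authentication against causal adversaries in~\cite{BPDK}.

\subsection{Main Contributions}
The optimization of~\cite{LDJLS} is the following. Its variables $P_1,\ldots,P_K$ and $N_1,\ldots,N_K$ are positive, and Remark~\ref{rem:equality} comments on the first constraint.

\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
\centerline{\textbf{The Optimization Defining $C_K$}}
\begin{equation}\label{eq:P1}\tag{P1}
\begin{aligned}
\sup_{\bP}\ \inf_{\mathbf{N},\ 1\le m\le K}\quad&\frac{1}{2K}\sum_{j\le m}\log\frac{P_j}{N_j}\\
\text{subject to}\quad&\sum_{j\le K}P_j=KP,\qquad\sum_{j\le K}N_j\le KN,\qquad N_j\le P_j\ \ (j\le m),\\
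&KP-\sum_{j\le m}P_j\le 2KN-2\sum_{j\le m}N_j .
\end{aligned}
\end{equation}
\end{minipage}}
\end{center}

The proof in~\cite{LDJLS} ties $K$ to the block-length: $K=n$ in the converse and $K=\sqrt n$ in the achievability. It therefore needs two perturbed optimizations, a perturbation estimate uniform in $K$, and a regularity lemma for the optimal allocation, whose proof there assumes continuity of the value in $P/N$. We compare the channel with one fixed $C_K$, and none of these is needed.

\begin{itemize}
\item \emph{\underline{Converse}:} No rate above $C_K$ is achievable. Finitely many parameter choices for the attack serve against all codes, and Chebyshev's and Markov's inequalities suffice to analyze them.

\item \emph{\underline{Achievability}:} Every rate below $C_K-\frac1{2K}$ is achievable, with exponentially small error, even if James knows the message. The threshold rule handles all wrong codewords by one triangle inequality. It replaces the reference sequence, starting point and case distinction of~\cite{LDJLS}, and has no need of the trajectory comparisons of~\cite{CJL,ZJLS}. The earlier goodness condition, on whole suffixes against whole lists, becomes a condition on two messages in one block. One volume bound proves both this condition and list-decodability.

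\item \emph{\underline{Channel Capacity}:} The two bounds give~\eqref{eq:main}. They also show that $C_K$ converges, with error at most $\frac1{2K}$. Fast convergence had been suggested by the numerical experiments of~\cite{LDJLS}.
\end{itemize}

\subsection{Outline}
Section~\ref{sec:model} fixes the model and Section~\ref{sec:results} states the theorems. Section~\ref{sec:robust} extracts the two facts that we need from~\eqref{eq:P1}. Sections~\ref{sec:converse} and~\ref{sec:ach} prove the converse and the achievability, each with one probability lemma proved in the appendices.

\section{Model and Preliminaries}\label{sec:model}
\subsection{Notation}
We write $\log$ for the binary logarithm, $\|\cdot\|$ for the Euclidean norm, and $[M]$ for $\{1,\ldots,M\}$. When a vector $\bx$ is cut into consecutive pieces, $\bx_j$ is piece $j$, while $\bx_{\le j}$ consists of the first $j$ pieces and $\bx_{>j}$ of the rest. Asymptotic notation refers to $n\to\infty$ with the other parameters fixed.

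\subsection{Communication Model}
A \emph{code} of block-length $n$ and rate $\frac1n\log M$ assigns to each message $w\in[M]$ a random codeword $\bX$ with $\|\bX\|^2\le nP$. Its decoder, which may be randomized, maps $\mathbb{R}^n$ to $[M]$. A \emph{causal strategy} produces each noise symbol $S_t$ as a measurable function of $X_1,\ldots,X_t$ and of independent private randomness, always keeping $\|\mathbf S\|^2\le nN$.

\begin{definition}[\emph{Probability of Error}]
The \emph{average error} $\Pavg$ is the supremum, over causal strategies, of the probability that a uniform message $W$ is decoded wrongly. The \emph{maximal error} $\Pmax$ is the supremum, over messages $w$ and causal strategies, of the error probability when $w$ is sent. In the latter the strategy may depend on $w$.
\end{definition}

A rate $R\ge0$ is \emph{achievable} if there are codes of rate at least $R$ whose error tends to zero along some infinite sequence of block-lengths. The capacity $\Ccau$ is the supremum of the achievable rates; the two error criteria will give the same value. Both $\Ccau$ and $C_K$ are unchanged when $P$ and $N$ are scaled together, so \textbf{we take $P=1$ in what follows}.

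\section{Main Results}\label{sec:results}
\subsection{Optimization Formalism}
Fix an integer $K\ge1$.

\begin{definition}[\emph{Plan}]
A \emph{plan} is a vector $\ba\in(0,1]^m$ with $1\le m\le K$. Its \emph{leakage}, and its \emph{cost} against a vector $\bq\in[0,\infty)^K$, are
\[
I(\ba)=\frac1{2K}\sum_{j\le m}\log\frac1{a_j},\qquad
D(\bq,\ba)=\frac1K\Big(\sum_{j\le m}a_jq_j+\frac12\sum_{j>m}q_j\Big).
\]
\end{definition}

Substitute $N_j=a_jP_j$ for $j\le m$ in~\eqref{eq:P1}. The objective becomes $I(\ba)$ and the last constraint becomes $D(\bP,\ba)\le N$. The constraint $\sum_jN_j\le KN$ is then met by taking $N_j=P_j/2$ for $j>m$. Hence
\begin{equation}\label{eq:plans}
C_K=\sup_{\bP}\ \inf\{I(\ba):D(\bP,\ba)\le N\},
\end{equation}
where $\bP$ ranges over positive vectors with sum $K$. Taking $m=K$ and all $a_j=\min\{1,N\}$ shows that $C_K$ is finite.

\begin{remark}\label{rem:equality}
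The first constraint of~\eqref{eq:P1} is printed as an inequality in~\cite{LDJLS}, but $KP-\sum_{j\le m}P_j$ is used there as Alice's remaining energy $\sum_{j>m}P_j$, which presupposes equality. This reading is forced: for $P>2N$ she could otherwise empty James's feasible set by leaving energy unspent. Keeping the inequality and writing $\sum_{j>m}P_j$ in the last constraint gives the same value~\eqref{eq:plans}, because $D$ increases with every $P_j$.
\end{remark}

\subsection{Intuition behind the Formalism}
Think of the transmission as $K$ chunks with powers $P_j$. On chunk $j\le m$, James \emph{babbles}: he spends power $a_jP_j$ and lets $\frac12\log(1/a_j)$ bits per symbol through. On the later chunks he \emph{pushes} the signal halfway towards a decoy codeword, at power $P_j/2$. He wins if he can afford a plan that leaks less than the rate.

Pushing costs exactly as much as babbling with $a_j=\frac12$, which leaks half a bit per symbol. So a jammer who starts to push in the middle of a chunk could, at the same cost, wait for the end of the chunk and leak at most $\frac1{2K}$ more. This is why one fixed $K$ controls all block-lengths.

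\subsection{Converse}
\begin{theorem}[\emph{Converse}]\label{thm:converse}
Let $R>C_K$. There are $\eta>0$ and $n_0$, depending only on $K$, $R$ and $N$, such that every code of block-length $n\ge n_0$ and rate at least $R$ has $\Pavg\ge\eta$.
\end{theorem}

\subsection{Achievability}
\begin{theorem}[\emph{Achievability}]\label{thm:ach}
Let $0<R<C_K-\frac1{2K}$. For every large $n$ there is a code of block-length $n$ and rate at least $R$ with $\Pmax\le2^{-\Omega(n)}$.
\end{theorem}

\begin{corollary}[\emph{Channel Capacity}]\label{cor:cap}
Under either error criterion, and for every $K\ge1$,
\[
C_K-\frac1{2K}\le\Ccau\le C_K .
\]
In particular $\Ccau=\lim_{K\to\infty}C_K$, and~\eqref{eq:main} holds.
\end{corollary}

\begin{proof}
Combine the two theorems with $\Pavg\le\Pmax$ and $\Ccau\ge0$.
\end{proof}

\begin{remark}
Theorems~1 and~2 of~\cite{LDJLS} concern the rates $C_n+3\varepsilon$ and $C_{\lfloor\sqrt n\rfloor}-\varepsilon$. By the corollary, the first is at least $\Ccau+3\varepsilon$ and the second is eventually at most $\Ccau-\varepsilon/2$. Our theorems with any $K>1/\varepsilon$ thus give average error bounded away from zero at the first rate, and maximal error $2^{-\Omega(n)}$ at the second. The converse constant is written $\Omega(\varepsilon)$ in~\cite{LDJLS}, with a hidden factor that involves slack parameters chosen in terms of $\varepsilon$. Our $\eta$ also depends on $\varepsilon$, and we do not claim that the dependence is linear.
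\end{remark}

\section{Robustness of the Optimization}\label{sec:robust}
Let $\mathcal A(r)$ be the set of plans with leakage at most $r$. Their entries lie in $[2^{-2Kr},1]$, so $\mathcal A(r)$ is a union of $K$ compact sets, one for each length $m$.

\subsection{Slack for the Converse}
\begin{lemma}\label{lem:menu}
Let $R>C_K$. There are finitely many pairs $(\bQ,\ba)$ of a positive vector and a plan with entries in $(0,1)$, each satisfying
\[
I(\ba)<R\qquad\text{and}\qquad D(\bQ,\ba)<N,
\]
such that every $\bq\in[0,\infty)^K$ with sum at most $K$ lies coordinatewise below one of the vectors $\bQ$.
\end{lemma}

\begin{proof}
It suffices to treat the compact simplex of vectors $\bq\ge0$ with sum exactly $K$. Fix $r\in(C_K,R)$. Each such $\bq$ has a plan $\ba\in\mathcal A(r)$ of cost at most $N$. For positive $\bq$ this follows from~\eqref{eq:plans}, and for the others by taking limits in $\mathcal A(r)$.

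We can also arrange that $q_j>0$ for some $j\le m$. Indeed, suppose that $\bq$ begins with exactly $h$ zeros. Move them to the end, take a plan for the rearranged vector, put $h$ ones in front of it, and drop any entries beyond position $K$. Against $\bq$ the result has the same cost, its leakage is no larger, and its length is at least $h+1$.

Now decrease every $a_j$ slightly. The leakage stays below $R$ and the cost falls strictly below $N$. The cost stays below $N$ when $\bq$ is replaced by a vector $\bQ$ slightly larger in every coordinate. The open sets $\{\bq':q'_j<Q_j\text{ for all }j\}$ so obtained cover the simplex. Take a finite subcover.
\end{proof}

\subsection{Slack for Achievability}
\begin{lemma}\label{lem:refine}
Let $0<\rho<C_K-\frac1{2K}$. There are $\delta\in(0,1)$, an integer $T$, and numbers $p_1,\ldots,p_T\in(0,\delta]$ with sum $1$, such that for all $0\le k\le T$ and $a_1,\ldots,a_k\in(0,1]$,
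\[
\frac1{2T}\sum_{i\le k}\log\frac1{a_i}\le\rho
\quad\Longrightarrow\quad
\sum_{i\le k}a_ip_i+\frac12\sum_{i>k}p_i\ge N+2\delta .
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:plans} there is a $\bP$ against which every plan in $\mathcal A(\rho+\frac1{2K})$ costs more than $N$. By compactness all these costs are at least $N+2\delta$, for some $\delta\in(0,1)$. Choose an integer $J\ge1/\delta$, and put $T=KJ$ and $p_i=P_{\lceil i/J\rceil}/T$. The $p_i$ sum to $1$ and are at most $K/T\le\delta$.

Let $a_1,\ldots,a_k$ satisfy the hypothesis. Append at most $J$ entries equal to $\frac12$ so that the length becomes $mJ$ with $1\le m\le K$. The expression in the conclusion is unchanged, and the one in the hypothesis grows by at most $\frac J{2T}=\frac1{2K}$. Let $\bar a_j$ be the arithmetic mean of the $j$th group of $J$ entries. The expression in the conclusion equals $D(\bP,\bar\ba)$, and concavity of the logarithm gives $I(\bar\ba)\le\rho+\frac1{2K}$. Hence $D(\bP,\bar\ba)\ge N+2\delta$.
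\end{proof}

\section{Converse}\label{sec:converse}
Fix $R>C_K$ and a code with $M\ge2^{nR}$ messages. Cut the time axis into $K$ chunks of lengths $\ell_j=n/K+O(1)$. Let $H$ be the number of pairs in Lemma~\ref{lem:menu}. The numbers $K\|\bX_j\|^2/n$ have sum at most $K$, so for one of the pairs $(\bQ,\ba)$ the event
\[
\mathcal E=\big\{\|\bX_j\|^2\le nQ_j/K\ \text{ for all }j\in[K]\big\}
\]
has probability at least $1/H$. James finds this pair from the code. Let $m$ be the length of $\ba$, and let $\PE$ denote probability conditioned on $\mathcal E$.

\subsection{Scaled Babble-and-Push Attack}
James aims at the output $\bY$ defined as follows, where the $\bG_j$ are independent standard Gaussian vectors.

\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
\emph{Babble.} For $j\le m$, let $\bY_j=(1-a_j)\bX_j+\sqrt{a_j(1-a_j)Q_j}\,\bG_j$.

\smallskip
\emph{Decoy.} With fresh randomness, draw $(W',\bX')$ from the conditional law of $(W,\bX)$ given $\bY_{\le m}$ under $\PE$.

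\smallskip
\emph{Push.} Let $\bY_{>m}=\frac12(\bX_{>m}+\bX'_{>m})$.
\end{minipage}}
\end{center}

Gaussian densities are positive, so Bayes' rule defines the decoy's law for every value of $\bY_{\le m}$. In particular James need not know whether $\mathcal E$ holds. At time $t$ he adds $Y_t-X_t$, unless this would exceed his budget, in which case he is silent from then on. This is a causal strategy, and Bob receives $\bY$ whenever $\|\bY-\bX\|^2\le nN$.

\subsection{Proof of Theorem~\ref{thm:converse}}
Under $\PE$ the pairs $(W,\bX)$ and $(W',\bX')$ are independent and identically distributed given $\bY_{\le m}$. The suffix $\bY_{>m}$ is symmetric in them. Therefore \emph{swapping the two pairs preserves their joint law with $\bY$}. The swap also preserves the event
\[
\mathcal F=\big\{W\ne W',\ \ \|\bY-\bX\|^2\le nN,\ \ \|\bY-\bX'\|^2\le nN\big\}.
\]
Let $V$ be the output of the decoder on $\bY$. On $\mathcal F$ it is Bob's actual estimate, and it differs from at least one of $W$ and $W'$. By symmetry,
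\begin{equation}\label{eq:symmetry}
\Pavg\ge\Pr(\mathcal E)\,\PE(\mathcal F,\ V\ne W)\ge\frac{\PE(\mathcal F)}{2H}.
\end{equation}

Split the cost as $D(\bQ,\ba)=A+B=N-2\gamma$, where
\[
A=\frac1K\sum_{j\le m}a_jQ_j,\qquad B=\frac1{2K}\sum_{j>m}Q_j,\qquad\gamma>0 .
\]
Appendix~\ref{app:attack} proves the following estimates.

\begin{lemma}\label{lem:attack}
Uniformly over codes of rate at least $R$:
\begin{enumerate}
\item[(a)] $\PE\big(\|\bY_{\le m}-\bX_{\le m}\|^2>n(A+\gamma)\big)=o(1)$;
\item[(b)] $\PE(W'=W)=o(1)$;
\item[(c)] $\PE\big(\frac14\|\bX_{>m}-\bX'_{>m}\|^2\le n(B+\gamma)\big)\ge\gamma/N$.
\end{enumerate}
\end{lemma}

By symmetry, (a) also holds with $\bX'$ in place of $\bX$. The quantity in (c) is the squared distance from $\bY_{>m}$ to each of $\bX_{>m}$ and $\bX'_{>m}$. Since $A+B+2\gamma=N$, we get $\PE(\mathcal F)\ge\gamma/N-o(1)$. Only finitely many values of $\gamma$ occur, so~\eqref{eq:symmetry} proves the theorem.\hfill$\blacksquare$

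\section{Achievability}\label{sec:ach}
Fix $0<R<\rho<C_K-\frac1{2K}$, and take $\delta$, $T$ and $p_1,\ldots,p_T$ from Lemma~\ref{lem:refine}. In this section all signals are divided by $\sqrt n$, so that the constraints read $\|\bx\|^2\le1$ and $\|\bs\|^2\le N$. We use $T$ blocks of length $\ell=\lfloor n/T\rfloor$. Alice sends zeros in the leftover positions at the end, and Bob discards them.

\subsection{Encoding}
Let $M=\lceil2^{nR}\rceil$ and $Z=\lceil2^{\beta n}\rceil$, where $\beta>0$ is a small constant. The code consists of unit vectors $\bu_i(w,z)\in\mathbb{R}^\ell$, one for each block $i\in[T]$, message $w\in[M]$ and \emph{seed} $z\in[Z]$. To send $w$, Alice draws independent uniform seeds $z_1,\ldots,z_T$ and transmits the blocks
\[
\bx_i=\sqrt{p_i}\,\bu_i(w,z_i).
\]
Each message thus has $Z^T$ codewords, indexed by their seeds, and all have norm $1$.

\subsection{Decoding}
Bob first rounds each received coordinate to the nearest multiple of $1/n$, and we call the result $\by$. Rounding moves the vector by at most $1/\sqrt n$. So $\by$ lies in the set $\mathcal Y$ of grid points of norm at most $2+\sqrt N$, which has size $2^{O(n\log n)}$.

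\begin{definition}[\emph{Score}]
For a codeword $\bx$, put $a_i=\min\{1,\|\by_i-\bx_i\|^2/p_i\}$. Its \emph{score} after $k$ blocks is
\[
\sigma_k(\bx)=\frac1{2T}\sum_{i\le k}\log\frac1{a_i}\in[0,\infty].
\]
The codeword \emph{finishes} at the first $k$ with $\sigma_k(\bx)>\rho$. It is a \emph{candidate} if $\|\by-\bx\|^2\le N+\delta$.
\end{definition}

\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
\textbf{Threshold Decoding.} Output the message of a candidate that finishes earliest, breaking ties by any fixed rule. If no candidate finishes, output any message.
\end{minipage}}
\end{center}

For large $n$ the transmitted codeword is always a candidate.

\subsection{Proof of Theorem~\ref{thm:ach}}
Let $\mathcal L_k(\by)$ be the set of messages having a codeword, candidate or not, with $\sigma_k>\rho$. These lists increase with $k$, and $\mathcal L_k(\by)$ depends only on $\by_{\le k}$. For distinct messages $w$ and $v$, call a seed $z$ \emph{bad for $(i,w,v)$} if
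\[
\langle\bu_i(w,z),\bu_i(v,z')\rangle\ge\delta\quad\text{for some }z'\in[Z].
\]
Appendix~\ref{app:code} shows that a random code has the two properties we need.

\begin{lemma}\label{lem:code}
If $\beta$ is small enough, then for every large $n$ there is a code such that
\begin{enumerate}
\item[(a)] $|\mathcal L_T(\by)|<n$ for every $\by\in\mathcal Y$;
\item[(b)] fewer than $n$ seeds are bad for $(i,w,v)$, for every $i$ and all $w\ne v$.
\end{enumerate}
\end{lemma}

Fix such a code, a message $w$, and a causal strategy.

\paragraph{A low score leaves little distance for the suffix.}
Let $\bx$ be any candidate with $\sigma_k(\bx)\le\rho$, where $0\le k\le T$. Since $\|\by_i-\bx_i\|^2\ge a_ip_i$, Lemma~\ref{lem:refine} gives
\begin{equation}\label{eq:residual}
\|\by_{>k}-\bx_{>k}\|^2\le N+\delta-\sum_{i\le k}a_ip_i\le\frac12\sum_{i>k}p_i-\delta .
\end{equation}
For $k=T$ the right side is negative. Hence every candidate finishes.

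\paragraph{An error requires a bad seed.}
Let $\bx$ be the transmitted codeword, with seeds $z_i$, and suppose that Bob outputs $v\ne w$. Then some candidate $\bx'$ of $v$, with seeds $z_i'$, finishes at a time $k$ no later than $\bx$ does. Both have score at most $\rho$ after $k-1$ blocks. Applying~\eqref{eq:residual} to both at $k-1$, and then the triangle inequality,
\[
\|\bx_{\ge k}-\bx'_{\ge k}\|^2\le2\sum_{i\ge k}p_i-4\delta .
\]
Each of these two suffixes has squared norm $\sum_{i\ge k}p_i$, so
\[
\sum_{i\ge k}p_i\,\langle\bu_i(w,z_i),\bu_i(v,z_i')\rangle\ge2\delta .
\]
The term $i=k$ is at most $p_k\le\delta$, and the other weights sum to less than $1$. Thus some $i>k$ has inner product at least $\delta$. For this $i$,
\begin{equation}\label{eq:bad}
v\in\mathcal L_{i-1}(\by)\setminus\{w\}\quad\text{and}\quad z_i\text{ is bad for }(i,w,v).
\end{equation}

\paragraph{The list is fixed before the seed is used.}
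By causality, $\by_{\le i-1}$ is determined by $z_1,\ldots,z_{i-1}$ and James's randomness. Hence $\mathcal L_{i-1}(\by)$ is independent of $z_i$. This list has fewer than $n$ messages, each with fewer than $n$ bad seeds. So, for a fixed $i$, the probability that some $v$ satisfies~\eqref{eq:bad} is at most $n^2/Z$. Summing over $i$ gives $\Pmax\le Tn^2/Z=2^{-\Omega(n)}$.\hfill$\blacksquare$

\section{Summary}
Each single value $C_K$ determines the causal capacity to within $\frac1{2K}$ bit, and formula~\eqref{eq:main} follows. The gap comes from one step, in which a partly pushed chunk is counted as babble. The constant $\frac12$ cannot be lowered in a bound valid for all $K$: when $N=\frac12$, the plan $\ba=(\frac12)$ gives $C_K\le\frac1{2K}$ for every $K$, so $\Ccau=0$, whereas $C_1=\frac12$.

\begin{thebibliography}{99}
\bibitem{LDJLS} T.~Li, B.~K. Dey, S.~Jaggi, M.~Langberg, and A.~D. Sarwate, ``Quadratically constrained channels with causal adversaries,'' arXiv:1805.03319, 2018. Short version in \emph{Proc. IEEE ISIT}, 2018, pp.~621--625.

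\bibitem{CN} I.~Csisz\'ar and P.~Narayan, ``Capacity of the Gaussian arbitrarily varying channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~37, no.~1, pp.~18--26, 1991.

\bibitem{Blachman} N.~Blachman, ``On the capacity of a band-limited channel perturbed by statistically dependent interference,'' \emph{IRE Trans. Inf. Theory}, vol.~8, no.~1, pp.~48--55, 1962.

\bibitem{DJLS} B.~K. Dey, S.~Jaggi, M.~Langberg, and A.~D. Sarwate, ``Upper bounds on the capacity of binary channels with causal adversaries,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~6, pp.~3753--3763, 2013.

\bibitem{CJL} Z.~Chen, S.~Jaggi, and M.~Langberg, ``A characterization of the capacity of online (causal) binary channels,'' in \emph{Proc. ACM STOC}, 2015, pp.~287--296.

\bibitem{ZJLS} Y.~Zhang, S.~Jaggi, M.~Langberg, and A.~D. Sarwate, ``The capacity of causal adversarial channels,'' arXiv:2205.06708, 2022.

\bibitem{Survey} B.~K. Dey, S.~Jaggi, M.~Langberg, A.~D. Sarwate, and Y.~Zhang, ``Codes for adversaries: Between worst-case and average-case jamming,'' \emph{Found. Trends Commun. Inf. Theory}, vol.~21, no.~3--4, pp.~300--588, 2024.

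\bibitem{Wolfowitz} J.~Wolfowitz, \emph{Coding Theorems of Information Theory}, 3rd~ed. Springer, 1978.

\bibitem{SG} A.~D. Sarwate and M.~Gastpar, ``Rateless codes for AVC models,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~7, pp.~3105--3114, 2010.

\bibitem{PPV} Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Feedback in the non-asymptotic regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~8, pp.~4903--4925, 2011.

\bibitem{AD} R.~Ahlswede and G.~Dueck, ``Identification via channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~35, no.~1, pp.~15--29, 1989.

\bibitem{BPDK} M.~Bakshi, V.~M. Prabhakaran, B.~K. Dey, and O.~Kosut, ``Authentication over arbitrarily varying channels with causal adversaries,'' arXiv:2608.28939, 2026.

\bibitem{VGS} A.~R. Voelker, J.~Gosmann, and T.~C. Stewart, ``Efficiently sampling vectors and coordinates from the $n$-sphere and $n$-ball,'' technical report, 2017.
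\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:attack}}\label{app:attack}
All probabilities and expectations are conditioned on $\mathcal E$. The $\bG_j$ remain standard Gaussian and independent of $(W,\bX)$. Hence $\|\bG_j\|^2-\ell_j$ and $\langle\bX_j,\bG_j\rangle$ have mean zero and variance at most $2n$. Let $\mathcal T$ be the event that all of them, for $j\le m$, are at most $n^{2/3}$ in absolute value. Chebyshev's inequality gives $\PE(\mathcal T)=1-o(1)$. On $\mathcal T$, expanding the squares and using $\|\bX_j\|^2\le nQ_j/K$ gives
\begin{equation}\label{eq:norms}
\|\bY_j-\bX_j\|^2\le\frac nKa_jQ_j+o(n),\qquad
\|\bY_j\|^2\le\frac nK(1-a_j)Q_j+o(n).
\end{equation}
The error terms depend on $(\bQ,\ba)$ but not on the code.

\paragraph{(a)} Sum the first bound in~\eqref{eq:norms} over $j\le m$.

\paragraph{(b)} Let $f(\cdot\,|\,\bx)$ be the density of $\bY_{\le m}$ given $\bX=\bx$. Let $g$ be the density of independent centered Gaussian coordinates with variance $(1-a_j)Q_j$ in chunk $j$. By the second bound in~\eqref{eq:norms}, on $\mathcal T$ we have
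\[
\ln\frac{f(\bY_{\le m}\,|\,\bX)}{g(\bY_{\le m})}
=\frac12\sum_{j\le m}\Big(\ell_j\ln\frac1{a_j}+\frac{\|\bY_j\|^2}{(1-a_j)Q_j}-\|\bG_j\|^2\Big)
\le nI(\ba)\ln2+o(n).
\]
Let $\pi(w\,|\,\by)$ be the probability that James draws $W'=w$ when $\bY_{\le m}=\by$. Bounding $f$ by $2^{nI(\ba)+o(n)}g$ on $\mathcal T$, and using $\PE(W=w)\le H/M$, we get
\[
\PE(W'=W,\ \mathcal T)\le\frac HM\,2^{nI(\ba)+o(n)}\sum_w\int g(\by)\,\pi(w\,|\,\by)\,\mathrm d\by
=\frac HM\,2^{nI(\ba)+o(n)} .
\]
This tends to zero because $M\ge2^{nR}$ and $I(\ba)<R$.

\paragraph{(c)} The two suffixes are independent and identically distributed given $\bY_{\le m}$, so
\[
\E\langle\bX_{>m},\bX'_{>m}\rangle=\E\big\|\E[\bX_{>m}\,|\,\bY_{\le m}]\big\|^2\ge0 .
\]
Thus $\frac14\E\|\bX_{>m}-\bX'_{>m}\|^2\le\frac12\E\|\bX_{>m}\|^2\le nB$. By Markov's inequality the probability in (c) is at least $\gamma/(B+\gamma)\ge\gamma/N$.\hfill$\blacksquare$

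\section{Proof of Lemma~\ref{lem:code}}\label{app:code}
Choose $\beta>0$ with
\[
R+T\beta<\rho\qquad\text{and}\qquad4T\beta<\log\frac1{1-\delta^2},
\]
and draw all the $\bu_i(w,z)$ independently and uniformly from the unit sphere of $\mathbb{R}^\ell$. Put $d=\ell/2-1=\frac n{2T}+O(1)$, and take $n$ large enough that $d>1$. We use two elementary facts.

First, if $\bu$ is uniform on this sphere, then its first $\ell-2$ coordinates are uniform in the unit ball of $\mathbb{R}^{\ell-2}$. This is Archimedes' projection theorem (see~\cite{VGS}). It holds because the parametrization $(\mathbf v,h\cos\phi,h\sin\phi)$, with $h=\sqrt{1-\|\mathbf v\|^2}$, has area element $h\sqrt{1+\|\nabla h\|^2}\,\mathrm d\mathbf v\,\mathrm d\phi=\mathrm d\mathbf v\,\mathrm d\phi$. Projection does not increase distances, so comparing volumes gives
\begin{equation}\label{eq:volume}
\Pr\big(\|\bu-\mathbf c\|^2\le a\big)\le a^d\qquad\text{for all }\mathbf c\in\mathbb{R}^\ell\text{ and }a>0 .
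\end{equation}

Second, if independent events have probabilities summing to $\mu$, then at least $n$ of them occur with probability at most $\mu^n$. This is the union bound over sets of $n$ events.

\paragraph{(a)} Fix $\by\in\mathcal Y$, a message, and a sequence of seeds. The numbers $a_i$ of this codeword are independent, and~\eqref{eq:volume} gives $\Pr(a_i\le a)\le a^d$ for $0<a<1$. Therefore
\[
\E\big[a_i^{-(d-1)}\big]\le1+\int_1^\infty t^{-d/(d-1)}\,\mathrm dt=d .
\]
Markov's inequality, applied to $\prod_ia_i^{-(d-1)}$, yields
\[
\Pr(\sigma_T>\rho)\le d^T\,2^{-2T(d-1)\rho}=2^{-n\rho+o(n)} .
\]
The events $\{w\in\mathcal L_T(\by)\}$ are independent over $w$, and their probabilities sum to at most $MZ^T2^{-n\rho+o(n)}=2^{-\Omega(n)}$. So (a) fails at $\by$ with probability at most $2^{-\Omega(n^2)}$.

\paragraph{(b)} Fix $(i,w,v)$ and condition on the vectors $\bu_i(v,\cdot)$. Unit vectors with $\langle\bu,\bu'\rangle\ge\delta$ satisfy $\|\bu-\delta\bu'\|^2\le1-\delta^2$. By~\eqref{eq:volume}, each seed is therefore bad with probability at most $Z(1-\delta^2)^d$. These $Z$ events are independent, and their probabilities sum to at most $Z^2(1-\delta^2)^d=2^{-\Omega(n)}$. So (b) fails at $(i,w,v)$ with probability at most $2^{-\Omega(n^2)}$.

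\medskip
There are at most $|\mathcal Y|+TM^2=2^{O(n\log n)}$ conditions in all. For large $n$, some code satisfies every one of them.\hfill$\blacksquare$

\end{document}
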